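\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathscr E}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Lc}{\mathcal L}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\pp}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\stepp}{\noindent$\bullet$\quad}

\title[A wave guide with non-constant dissipation]{Local energy decay in a wave guide with non-constant dissipation at the boundary}
\author{Claude}
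\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniform local energy decay for the wave equation on $\R^d\times\omega$ with a boundary absorption index which depends on all the variables and need not have a limit at infinity. The wave behaves like the solution of a heat equation with a variable coefficient. The general rate is $t^{-(d+1)/2}$. It improves up to the rate $t^{-d/2-1}$, known for a constant index, when the averages of the index converge fast enough. We show that these rates are optimal, that our geometric assumption is necessary, and that some regularity of the index is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $d,n\geq1$, let $\omega\subset\R^n$ be a bounded connected Lipschitz open set, and let $\Om=\R^d_x\times\omega_y$. Given a bounded function $a\geq0$ on $\partial\Om$, we study the problem
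\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\Delta u=0&\text{on }\R_+\times\Om,\\
\partial_\nu u+a(x,y)\partial_tu=0&\text{on }\R_+\times\partial\Om,\\
(u,\partial_tu)|_{t=0}=U_0=(u_0,u_1).
\end{cases}
\end{equation}
We set $\pp x=(1+|x|^2)^{1/2}$ and $\Om_r=\Om\cap\{|x|\leq r\}$. Norms without subscript are $L^2$ norms. The spaces $L^{2,\delta}$ and $H^{1,\delta}$ are defined with the measure $\pp x^{2\delta}dx\,dy$, and
\[
\nr{U_0}_{\EE^\delta}=\nr{\pp x^\delta\nabla u_0}+\nr{\pp x^\delta u_1}.
\]

\subsection{Local energy decay}

When $\omega$ is smooth and $a$ is a positive constant, Royer \cite{Roy} proved that the local energy norm decays like $t^{-d/2-1}$. His proof uses the separation of variables, and he left the case of a variable index as an open problem.

Several related results have appeared since. Malloug and Royer \cite{MR} treat a wave guide with interior damping $1+O(\pp x^{-\rho})$. With a loss of regularity, they obtain the rate $t^{-(d+1+s)/2}$ for $s<\min(d,\rho)$, $s\leq1$. Joly and Royer \cite{JR} treat an asymptotically periodic interior damping on $\R^d$ which controls all the rays. For a variable damping at the boundary, Wang \cite{Wang} considers tubes with star-shaped section, with a Robin term which removes the low frequencies. He proves that the global energy norm decays like $t^{-1/2}$ for data in $H^2\times H^1$. We do not know of any uniform local energy decay for \eqref{wave} with a non-constant index.

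Here we assume nothing on the behavior of $a$ at infinity. We only require that
\begin{equation}\label{hyp-a}
a(x,y)=b(y)c(x,y),\qquad \inf c>0,\qquad \partial_x^\beta c\in L^\infty(\partial\Om)\quad\text{for all }\beta\in\N^d,
\end{equation}
where $b\in L^\infty(\partial\omega)$ is non-negative and non-zero. Our geometric assumption is that $b$ stabilizes the section: there exists $C$ such that, for $k>0$, $w\in H^1(\omega)$ and $f\in L^2(\omega)$,
\begin{equation}\label{S}\tag{S}
\big(-\Delta w-k^2w=f\text{ on }\omega,\quad \partial_\nu w+ikbw=0\text{ on }\partial\omega\big)\ \Longrightarrow\ k\nr w\leq C\nr f.
\end{equation}
For $\omega$ smooth and $b=1$, this is the bound of Baskin, Spence and Wunsch \cite{BSW} for the interior impedance problem (see also \cite[Appendix A]{Roy} for large $k$). Thus \emph{on a smooth wave guide, our assumptions hold for every $a$ which is bounded with all its $x$-derivatives and has a positive lower bound}. The index may also vanish on a part of the boundary. Indeed, by the Duhamel formula, \eqref{S} holds whenever the wave equation on $\omega$ with index $b$ has uniform exponential energy decay; see \cite{BLR} for the corresponding geometric control condition.

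The rate of decay depends on the large scale behavior of
\[
m(x)=\frac1{|\omega|}\int_{\partial\omega}a(x,\cdot).
\]
For $q\in L^\infty(\R^d)$ and $L\geq1$ we set $[q]_L=\nr{(1-\Delta)^{-1}(q(L\,\cdot))}_{W^{1,\infty}(\R^d)}$. For $\rho\in[0,1]$ we consider the condition
\begin{equation}\label{H}\tag{H$_\rho$}
[m-m_\infty]_L\lesssim L^{-\rho}\quad\text{for some constant }m_\infty>0.
\end{equation}

\begin{theorem}[Local energy decay]\label{th-decay}
Assume \eqref{hyp-a} and \eqref{S}, and let $\delta>\frac d2+1$. For $U_0\in H^{1,\delta}\times L^{2,\delta}$ and $t\geq0$ we have
\begin{equation}\label{dec-t}
\nr{\pp x^{-\delta}\partial_tu(t)}+\nr{\pp x^{-\delta}\nabla_yu(t)}\lesssim\pp t^{-\frac d2-1}\nr{U_0}_{\EE^\delta}.
\end{equation}
If \eqref{H} holds, which is always the case for $\rho=0$, then
\begin{equation}\label{dec-x}
\nr{\pp x^{-\delta}\nabla_xu(t)}\lesssim\pp t^{-\frac{d+1+\rho}2}\big(\nr{U_0}_{\EE^\delta}+\nr{\pp x^{\delta-1+\rho}u_0}\big).
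\end{equation}
\end{theorem}

Condition \eqref{H} is easy to check. If $q=\Delta\phi$ with $\phi\in W^{1,\infty}$, then $q(L\,\cdot)=\Delta(L^{-2}\phi(L\,\cdot))$ and $[q]_L\lesssim L^{-1}$. This applies to periodic functions with mean zero. Next, the kernel of $(1-\Delta)^{-1}$ and its gradient are $O(|x|^{1-d}e^{-|x|/2})$. By rearrangement, $|q|\lesssim\pp x^{-s}$ therefore implies
\begin{equation}\label{ex}
[q]_L\lesssim\int_0^\infty e^{-r/2}\pp{Lr}^{-s}\,dr\lesssim L^{-\min(s,1)}\qquad(s\geq0,\ s\neq1).
\end{equation}
In particular the rate $t^{-d/2-1}$ persists when $m$ is periodic up to a term $O(\pp x^{-1-\e})$.

The last term in \eqref{dec-x} is absent from Theorem 1.1 of \cite{Roy}. For $\rho=1$ it can be removed if $\delta>\frac d2+2$, but not if $\delta<\frac d2+2$, even for a constant index. Also, the condition $\delta>\frac d2+1$ is sharp. See Remark \ref{rem-weights}.

\subsection{Diffusive properties}

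Let $S_m(t)=e^{tm^{-1}\Delta}m^{-1}$ on $L^2(\R^d)$. We set
\[
v(t)=S_m(t)f_0,\qquad f_0(x)=\frac1{|\omega|}\Big(\int_{\partial\omega}(au_0)(x,\cdot)+\int_\omega u_1(x,\cdot)\Big).
\]
Thus $m\,\partial_tv=\Delta v$. We regard $v(t)$ as a function on $\Om$.

\begin{theorem}[Comparison with the heat equation]\label{th-heat}
Assume \eqref{hyp-a} and \eqref{S}. Let $\delta>\frac d2+1$, and let $\gamma<\delta$ satisfy $\gamma\leq\frac d2+2$. For $U_0\in H^{1,\delta}\times L^{2,\delta}$ and $t\geq1$ we have
\[
\nr{(u-v)(t)}_{H^{1,-\delta}}\lesssim t^{-\frac d2-1}\nr{U_0}_{\EE^\delta},\qquad
\nr{\partial_t(u-v)(t)}_{L^{2,-\delta}}\lesssim t^{-\gamma}\nr{U_0}_{\EE^\delta}.
\]
\end{theorem}

For an interior damping and in abstract settings, comparisons with a heat equation with variable coefficients can be found in \cite{Nis,RTY,SW,KLT}.

\subsection{Optimality}

One could expect the rate $t^{-d/2-1}$ for every index lying between two positive constants. This is false for two independent reasons, given by (i) and (iii) below. The first comes from low frequencies and the second from high frequencies.

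\begin{theorem}[Optimality]\label{th-opt}
\leavevmode
\begin{enumerate}[(i)]
\item Assume \eqref{S} and let $\rho\in[0,1[$. There exist $a$ satisfying \eqref{hyp-a} and \eqref{H}, and smooth compactly supported data, such that
\[
\limsup_{t\to\infty}t^{\frac{d+1+\rho}2}\nr{\nabla_xu(t)}_{L^2(\Om_1)}>0.
\]
\item Assume \eqref{hyp-a}. If \eqref{dec-t} holds for some $\delta$, then \eqref{S} holds.
\item Let $\omega$ be smooth, $\ell\in\N$ and $\gamma>1+\frac\ell2$. There exists $a$, with $\frac12\leq a\leq\frac32$ and $\partial_x^\beta a$ bounded for $|\beta|\leq\ell$, for which no constant $C$ satisfies
\begin{equation}\label{dec-gamma}
\nr{\partial_tu(t)}_{L^2(\Om_1)}\leq C\pp t^{-\gamma}\nr{u_1}
\end{equation}
for all $t\geq0$ and all data $(0,u_1)$ supported in $\Om_1$. In particular, $d-1$ bounded derivatives are not enough for \eqref{dec-t}.
\end{enumerate}
\end{theorem}

We do not determine the exact number of derivatives needed in \eqref{hyp-a}, and we do not consider perturbations of the domain or of the Laplacian.

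\subsection{Resolvent estimates}

All the duality pairings $\pp{\cdot,\cdot}$ are bilinear. We define operators from $H^1(\Om)$ to its dual by
\[
\pp{-\tilde\Delta w,\psi}=\int_\Om\nabla w\cdot\nabla\psi,\qquad\pp{\Theta_aw,\psi}=\int_{\partial\Om}aw\psi,\qquad P(z)=-\tilde\Delta+z\Theta_a+z^2.
\]
Throughout, $z=\mu+i\tau$ with $\mu>0$, and $R(z)=P(z)^{-1}$. With $\hat w(z)=\int_0^\infty e^{-tz}w(t)\,dt$ we have
\[
\hat u(z)=R(z)(\Theta_au_0+u_1+zu_0),\qquad\hat v(z)=Q_m(z)f_0,\qquad Q_m(z)=(-\Delta+zm)^{-1}.
\]
In the next two theorems we assume \eqref{hyp-a} and \eqref{S}.

\begin{theorem}[High frequency estimates]\label{th-high}
Let $\tau_0>0$, $N\in\N$, $\chi\in C_0^\infty(\R^d)$ and $\chi_r=\chi(\cdot/r)$. The following estimates are uniform for $\mu\leq1$ and $|\tau|\geq\tau_0$.
\begin{enumerate}[(i)]
\item We have $\nr{R(z)}_{\Lc((H^1)',H^1)}\lesssim|\tau|^3$.
\item If $r\geq\mu^{-1/2}$ and $w=\chi_rR^{(N)}(z)\chi_r(f+\Theta_ag)$, then
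\[
\nr{\nabla w}+|\tau|\nr w\lesssim\mu^{-1}r^N\big(\nr f+\nr g_{H^1}\big).
\]
\end{enumerate}
\end{theorem}

The point of (ii) is that each derivative costs $r$ instead of $\mu^{-1}$. At time $t=\mu^{-1}$, this will give a gain $(r/t)^N$.

\begin{theorem}[Low frequency estimates]\label{th-low}
There exists $\tau_0\in]0,1]$ with the following properties. Let $N\in\N$, $s>\frac d2$ and $\delta>\frac d2+1$. For $|z|\leq2\tau_0$ we have $\nr{R^{(N)}(z)}_{\Lc((H^1)',H^1)}\lesssim|z|^{-1-N}$ and
\[
\nr{(\hat u-\hat v)^{(N)}(z)}_{H^{1,-s}}\lesssim\big(|z|^{-1}+|z|^{\frac d2-N}\big)\nr{U_0}_{\EE^\delta}.
\]
\end{theorem}

\begin{proposition}\label{prop-heat}
Let $m,\tilde m$ be measurable functions on $\R^d$ lying between two fixed positive constants. For $j\in\{0,1\}$, $l\in\N$ and $t\geq1$ we have
\begin{align}
\nr{\nabla^j\partial_t^lS_m(t)}_{\Lc(L^1,L^\infty)}&\lesssim t^{-\frac{d+j}2-l},\label{heat1}\\
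\nr{\nabla S_m(t)-\nabla S_{\tilde m}(t)}_{\Lc(L^1,L^\infty)}&\lesssim t^{-\frac{d+1}2}[m-\tilde m]_{\sqrt t}.\label{heat2}
\end{align}
\end{proposition}

After some preliminaries in Section \ref{sec-gen}, we deduce Theorems \ref{th-decay} and \ref{th-heat} from these three statements in Section \ref{sec-time}. They are proved in Sections \ref{sec-low} and \ref{sec-high}. Section \ref{sec-opt} contains the proof of Theorem \ref{th-opt}.

\section{General properties}\label{sec-gen}

In this section $c$ is only assumed to lie between two positive constants. We write $\nr g_b=\nr{\sqrt b\,g}_{L^2(\partial\Om)}$, and we use the same notation on $\partial\omega$. For $w\in H^1(\Om)$ we have
\begin{equation}\label{energy}
\Re\big(\bar z\pp{P(z)w,\bar w}\big)=\mu\big(\nr{\nabla w}^2+|z|^2\nr w^2\big)+|z|^2\int_{\partial\Om}a|w|^2.
\end{equation}
By the Lax--Milgram theorem, $R(z)$ is well defined. It is symmetric and holomorphic, with $R'=-R(\Theta_a+2z)R$. If $P(z)w=f+\Theta_bg$ with $f\in L^2(\Om)$ and $g\in L^2(\partial\Om)$, then \eqref{energy} gives
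\begin{equation}\label{energy2}
\mu|z|^2\nr w^2+|z|^2\nr w_b^2\lesssim\mu^{-1}\nr f^2+\nr g_b^2.
\end{equation}

By the Lumer--Phillips theorem, \eqref{wave} is well posed in $H^1\times L^2$. The domain of the generator consists of the pairs $(u_0,u_1)\in H^1\times H^1$ such that $-\tilde\Delta u_0+\Theta_au_1\in L^2$. Let $\eta(t,x)\geq0$ be a bounded Lipschitz function with $|\nabla\eta|\leq-\partial_t\eta$. Testing the equation against $\eta\,\partial_t\bar u$, we see that $\int_\Om\eta(|\nabla u|^2+|\partial_tu|^2)$ is non-increasing, first for data in the domain and then by density. Hence the energy is non-increasing and supports propagate at speed at most 1. Moreover, for $t'\leq t$, the energy in $\Om_r$ at time $t$ is at most the energy in $\Om_{r+t-t'}$ at time $t'$.

For $\delta\geq1$ we have $\operatorname{div}(x\pp x^{2\delta-2})\geq d\pp x^{2\delta-2}$. An integration by parts gives the Hardy inequality
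\begin{equation}\label{hardy}
\nr{\pp x^{\delta-1}u_0}\lesssim\nr{\pp x^\delta\nabla u_0},\qquad u_0\in H^{1,\delta}.
\end{equation}
With the trace theorem and the Cauchy--Schwarz inequality we get, for $\delta>\frac d2+1$ and $\rho\in[0,1]$,
\begin{equation}\label{f0}
\nr{f_0}_{L^1\cap L^2}\lesssim\nr{U_0}_{\EE^\delta},\qquad\nr{\pp x^\rho f_0}_{L^1}\lesssim\nr{U_0}_{\EE^\delta}+\nr{\pp x^{\delta-1+\rho}u_0}.
\end{equation}

Finally, let $w$ be a vector-valued tempered distribution supported in $\R_+$ and continuous on $]0,\infty[$. For $t>0$, Fourier inversion gives
\begin{equation}\label{inv}
w(t)=\frac{(-t)^{-N}}{2\pi}\int_\R e^{1+it\tau}\,\hat w^{(N)}(t^{-1}+i\tau)\,d\tau
\end{equation}
whenever the integral converges absolutely. In this formula, a term of size $|z|^{\gamma-1-N}$ with $N>\gamma$ contributes $O(t^{-\gamma})$.

\section{Local energy decay and comparison with the heat equation}\label{sec-time}

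Let $\frac d2+1\leq\gamma<\delta$. We choose $\sigma\in[\frac12,1[$ with $\sigma\delta\geq\gamma$, and then an integer $N>\frac d2+2$ with $(1-\sigma)N\geq\gamma+1$. Let $\varphi\in C_0^\infty(]0,1[)$ have integral 1 and vanishing moments of orders $1,\dots,N$, so that $\hat\varphi(z)=1+O(z^{N+1})$. We extend $u$ and $v$ by 0 for $t<0$ and set
\[
u^\flat=\varphi*u,\qquad u^\sharp=u-\varphi*u.
\]
Both are finite energy solutions of the first two lines of \eqref{wave} for $t\geq1$. Let $\tau_0$ be given by Theorem \ref{th-low} and let $t_0=\max(4,\tau_0^{-1})$.

\begin{proposition}[Contribution of high frequencies]\label{prop-sharp}
Let $t\geq t_0$. If $r\geq\sqrt t$ and $U_0$ is supported in $\Om_r$, then
\begin{equation}\label{sharp1}
\nr{u^\sharp(t)}_{H^1(\Om_r)}+\nr{\partial_tu^\sharp(t)}_{L^2(\Om_r)}\lesssim t\,(r/t)^N\nr{U_0}_{H^1\times L^2}.
\end{equation}
For any $U_0\in H^{1,\delta}\times L^{2,\delta}$ we have
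\begin{equation}\label{sharp2}
\nr{u^\sharp(t)}_{H^{1,-\delta}}+\nr{\partial_tu^\sharp(t)}_{L^{2,-\delta}}\lesssim t^{-\gamma}\nr{U_0}_{\EE^\delta}.
\end{equation}
\end{proposition}

\begin{proof}
\stepp Assume that $U_0$ is supported in $\Om_r$ and has norm 1 in $H^1\times L^2$. As in \cite{Roy} we use a smooth cut-off in time. Let $\eta\in C^\infty(\R)$ be equal to 0 on $]-\infty,0]$ and to 1 on $[1,\infty[$. Then
\[
\widehat{\eta u}=R(z)(\hat f+\Theta_a\hat g),\qquad f=\eta''u+2\eta'\partial_tu,\qquad g=\eta'u.
\]
The functions $f$ and $g$ are supported in $[0,1]\times\Om_{2r}$. By the Plancherel theorem, each derivative of $\hat f$ (of $\hat g$) on the line $\mu=1/t$ is $O(1)$ in $L^2(\R_\tau,L^2)$ (in $L^2(\R_\tau,H^1)$).

Let $\chi\in C_0^\infty(\R^d)$ be equal to 1 for $|x|\leq2$, and let $w=\chi_r(\eta u-\varphi*(\eta u))$. Then
\[
\hat w=(1-\hat\varphi)\,\chi_rR(z)\chi_r(\hat f+\Theta_a\hat g).
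\]
We differentiate $N$ times. For $|\tau|\geq\tau_0$ we use Theorem \ref{th-high}(ii). For $|\tau|\leq\tau_0$ we use the first estimate of Theorem \ref{th-low}, whose singularity is cancelled by $1-\hat\varphi$. This shows that $\hat w^{(N)}$ and $(z\hat w)^{(N)}$ are $O(tr^N)$ in $L^2(\R_\tau,H^1)$ and $L^2(\R_\tau,L^2)$ respectively. Hence
\[
\int_0^\infty s^{2N}e^{-2s/t}\big(\nr{w(s)}_{H^1}^2+\nr{\partial_sw(s)}^2\big)\,ds\lesssim t^2r^{2N}.
\]
We have $w(s)=u^\sharp(s)$ on $\Om_{2r}$ for $s\geq2$. So for some $t'\in[t-1,t]$ the pair $(u^\sharp,\partial_tu^\sharp)(t')$ is $O(t(r/t)^N)$ in $H^1(\Om_{2r})\times L^2(\Om_{2r})$. The same bound then holds for the energy norm on $\Om_r$ at all times in $[t',t]$, and for $\nr{u^\sharp(t)}_{L^2(\Om_r)}$ by integration. This proves \eqref{sharp1}.

\stepp For general data we have $u^\sharp(t)=\int\varphi(s)(u(t)-u(t-s))\,ds$, so
\begin{equation}\label{trivial}
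\nr{u^\sharp(t)}_{H^1}+\nr{\partial_tu^\sharp(t)}\lesssim\nr{U_0}_{\EE^0}.
\end{equation}
Let $r=t^\sigma$. We now take $\chi$ supported in the unit ball and equal to 1 near 0. By \eqref{hardy},
\[
\nr{(1-\chi_r)U_0}_{\EE^0}\lesssim r^{-\delta}\nr{U_0}_{\EE^\delta},\qquad\nr{\chi_rU_0}_{H^1\times L^2}\lesssim\nr{U_0}_{\EE^\delta}.
\]
For $(1-\chi_r)U_0$ we use \eqref{trivial}. For $\chi_rU_0$ we use \eqref{sharp1} in $\Om_r$, and \eqref{trivial} outside $\Om_r$, where $\pp x^{-\delta}\leq r^{-\delta}$. Since $r^{-\delta}+t(r/t)^N\lesssim t^{-\gamma}$, we get \eqref{sharp2}.
\end{proof}

\begin{proposition}[Contribution of low frequencies]\label{prop-flat}
For $s>\frac d2$, $l\in\{0,1\}$ and $t\geq t_0$ we have
\[
\nr{\partial_t^l(u^\flat-v)(t)}_{H^{1,-s}}\lesssim t^{-\frac d2-1-l}\nr{U_0}_{\EE^\delta}.
\]
\end{proposition}

\begin{proof}
Let $\nr{U_0}_{\EE^\delta}=1$. The function $\varphi*v-v$ satisfies this estimate by \eqref{heat1}, \eqref{f0} and the mean value inequality. We apply \eqref{inv} to $w=\partial_t^l\varphi*(u-v)$, for which $\hat w=z^l\hat\varphi\,(\hat u-\hat v)$.

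For $|\tau|\leq\tau_0$, Theorem \ref{th-low} gives $\nr{\hat w^{(N)}}_{H^{1,-s}}\lesssim|z|^{\frac d2+l-N}$. This contributes $O(t^{-\frac d2-1-l})$. For $|\tau|\geq\tau_0$, the derivatives of $\hat u$ and $\hat v$ are polynomially bounded in $H^1$, by Theorem \ref{th-high}(i) and the spectral theorem for $m^{-1}\Delta$. Those of $\hat\varphi$ decay rapidly. All this is uniform in $\mu\leq1$, so this region contributes $O(t^{-N})$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{th-decay} and \ref{th-heat}]
The estimates are clear for $t\leq t_0$. For $t\geq t_0$, Theorem \ref{th-heat} follows from the two propositions. It implies \eqref{dec-t}, by \eqref{heat1} and since $\nabla_yv=0$. For \eqref{dec-x} it remains to estimate $\nabla v$. By \eqref{heat2} and \eqref{H},
\[
\nr{\nabla v(t)-\nabla S_{m_\infty}(t)f_0}_{L^\infty}\lesssim t^{-\frac{d+1+\rho}2}\nr{f_0}_{L^1}.
\]
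The kernel of $\nabla S_{m_\infty}(t)$ is the gradient of a Gaussian, so it is $O(t^{-\frac{d+1+\rho}2}|x-x'|^\rho)$. Therefore
\[
|\nabla v(t,x)|\lesssim t^{-\frac{d+1+\rho}2}\pp x^\rho\,\nr{\pp\cdot^\rho f_0}_{L^1}.
\]
We conclude with \eqref{f0}, since $\pp x^{\rho-\delta}\in L^2(\R^d)$.
\end{proof}

\section{Contribution of low frequencies}\label{sec-low}

Neither \eqref{S} nor the regularity of $a$ is used in this section. The combination of scaling with a count of the powers of the resolvent comes from \cite{BR,Roy,MR}. Our operators are defined on $L^2$, and an $L^p$ bound always refers to their restriction to $L^2\cap L^p$.

\subsection{The heat equation}

\begin{lemma}\label{lem-Q}
Let $m$ be as in Proposition \ref{prop-heat}. Let $j\in\{0,1\}$ and $1\leq p\leq q\leq\infty$ be such that $\alpha:=\frac d2(\frac1p-\frac1q)<1-\frac j2$. Then for $\Re z>0$
\[
\nr{\nabla^jQ_m(z)}_{\Lc(L^p,L^q)}\lesssim|z|^{\alpha+\frac j2-1}.
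\]
\end{lemma}

\begin{proof}
The assumption on $m$ is invariant under dilations, so we may assume that $|z|=1$. Then $\big|\nr{\nabla w}^2+z\int m|w|^2\big|\gtrsim\nr w_{H^1}^2$. Let $f\in L^2\cap L^\infty$, $w=Q_m(z)f$ and $x_0\in\R^d$. Following the Combes--Thomas argument, we test $-\Delta w+zmw=f$ against $e^{-2\e\pp{x-x_0}}\bar w$ with $\e$ small. We obtain
\[
\nr{e^{-\e\pp{x-x_0}}w}_{H^1}\lesssim\nr{e^{-\e\pp{x-x_0}}f}\lesssim\nr f_{L^\infty}.
\]
Finitely many applications of the interior $W^{2,p}$ estimates and of the Sobolev embeddings give $|w(x_0)|\lesssim\nr f_{L^\infty}$. So $Q_m(z)$ is bounded on $L^\infty$, on $L^1$ by symmetry, and on every $L^p$ by interpolation. Finally,
\[
\nabla^jQ_m(z)=\nabla^j(1-\Delta)^{-1}\big(1+(1-zm)Q_m(z)\big),
\]
and $\nabla^j(1-\Delta)^{-1}$ maps $L^p$ to $L^q$ by the Young inequality.
\end{proof}

Consider a product of $J$ factors $Q$ or $\nabla Q$ satisfying these estimates, with $I$ gradients in total. We allow operators bounded on every $L^p$ between the factors. Distributing $\alpha$ among the factors, we see that the norm of the product in $\Lc(L^p,L^q)$ is
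\begin{equation}\label{product}
O\big(|z|^{\alpha+\frac I2-J}\big)\qquad\text{if}\quad0\leq\alpha=\tfrac d2\big(\tfrac1p-\tfrac1q\big)<J-\tfrac I2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-heat}]
\stepp Let $Q=Q_m$. We have $Q'=-QmQ$. For $N$ large, \eqref{product} shows that $(z^l\nabla^jQ)^{(N)}$ is $O(|z|^{\frac{d+j}2+l-1-N})$ in $\Lc(L^1,L^\infty)$. Then \eqref{inv} gives \eqref{heat1}.

\stepp The kernel of $S_m(L^2)$ at $(x,x')$ is $L^{-d}$ times that of $S_{m(L\cdot)}(1)$ at $(x/L,x'/L)$. So it is enough to prove \eqref{heat2} for $t=1$. Let $\tilde Q=Q_{\tilde m}$ and $\phi=(1-\Delta)^{-1}(m-\tilde m)$. For $w\in H^2(\R^d)$ we have
\[
(m-\tilde m)w=\phi w-\Delta(\phi w)+\phi\Delta w+2\nabla\phi\cdot\nabla w.
\]
We insert this in $Q-\tilde Q=-zQ(m-\tilde m)\tilde Q$, and we use $Q\Delta=zQm-1$ and $\Delta\tilde Q=z\tilde m\tilde Q-1$. This gives
\[
Q-\tilde Q=z\big(Q\phi-\phi\tilde Q-Q\phi\tilde Q-2Q\,\nabla\phi\cdot\nabla\tilde Q\big)+z^2Q\phi(m-\tilde m)\tilde Q.
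\]
Thus $\nabla(Q-\tilde Q)^{(N)}$ is a sum of terms of the form $z^l$ times a product of $N+l$ resolvents. Each product has at most two gradients and contains a multiplication by $\phi$ or $\nabla\phi$. For $N>\frac d2+2$ and $\Re z=1$, \eqref{product} bounds these terms in $\Lc(L^1,L^\infty)$ by $C\nr\phi_{W^{1,\infty}}|z|^{\frac d2+1-N}$. We conclude with \eqref{inv}.
\end{proof}

\subsection{Reduction to the mean value on the section}

\begin{proof}[Proof of Theorem \ref{th-low}]
\stepp Taking real and imaginary parts, we have
\[
2|\pp{P(z)w,\bar w}|\geq\nr{\nabla w}^2+|z|\int_{\partial\Om}a|w|^2-|z|^2\nr w^2.
\]
Since $b\neq0$, the Poincar\'e inequality on $\omega$ gives $\nr w\lesssim\nr{\nabla_yw}+\nr w_b$. For small $z$ the right-hand side above is therefore at least $C^{-1}|z|\nr w_{H^1}^2$. This gives the estimate of $R(z)$, and hence those of its derivatives.

\stepp Let $Y=H^{3/4}(\omega)$. We write $L^pY$ for $L^p(\R^d,Y)$, and similarly for the dual space $Y'$. By the trace theorem, $\Theta_a$ maps $L^pY$ to $L^pY'$. Let $\Pi$ be the mean value in $y$, extended to $Y'$ by duality. We identify functions on $\R^d$ with functions on $\Om$ which do not depend on $y$. For such a function $V$ we have $\Pi\Theta_aV=mV$.

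Let $\Delta_\omega$ be the Neumann Laplacian on $\omega$ and
\[
K_0=\int_0^\infty e^{t\Delta_x}e^{t\Delta_\omega}(1-\Pi)\,dt.
\]
Then $K_0(-\tilde\Delta)=1-\Pi$ on $H^1(\Om)$. For $\sigma\in[0,1]$, the norm of $e^{t\Delta_\omega}(1-\Pi)$ in $\Lc(Y',H^\sigma(\omega))$ is $O(t^{-\frac38-\frac\sigma2}e^{-t/C})$. Moreover $\nabla^je^{t\Delta_x}$ is the convolution with a function of size $O(t^{-j/2})$ in $L^1$. It follows that, for all $p\in[1,\infty]$,
\[
K_0\in\Lc(L^pY',L^pY),\qquad\nabla K_0\in\Lc\big(L^pY',L^p(\R^d,L^2(\omega))\big).
\]
For small $z$, the operator $K(z)=K_0(1+(z\Theta_a+z^2)K_0)^{-1}$ has the same properties. It is holomorphic on a full neighborhood of 0.

\stepp Let $F\in L^2Y'$. We write $R(z)F=V+W$ with $V=\Pi R(z)F$. Applying $K_0$ and $\Pi$ to the equation $P(z)(V+W)=F$, we get
\[
W=K(F-z\Theta_aV),\qquad(-\Delta+zm+z^2)V+z\Pi\Theta_aW=\Pi F.
\]
We set $M(z)=1-\Pi\Theta_aK\Theta_a$, $Q=Q_m$ and
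\[
Q_*=(-\Delta+zm+z^2M)^{-1}=Q(1+z^2MQ)^{-1}.
\]
For small $z$ this is well defined, since $z^2MQ=O(|z|)$ on every $L^p$, and $Q_*$ satisfies the estimates of Lemma \ref{lem-Q}. Eliminating $W$, we obtain
\[
R(z)=K+(1-zK\Theta_a)\,Q_*\,\Pi(1-z\Theta_aK).
\]
We also have $Q_*=Q-z^2QMQ_*$ and $Q_*'=-Q_*(m+(z^2M)')Q_*$.

\stepp Let $\nr{U_0}_{\EE^\delta}=1$ and $F_0=\Theta_au_0+u_1$, so that $\Pi F_0=f_0$. By \eqref{hardy}, $F_0$ and $u_0$ are bounded in $L^1Y'\cap L^2Y'$. By the previous step, $\hat u-\hat v$ is the sum of $K(z)(F_0+zu_0)$, which is holomorphic near 0 with values in $H^1$, and of finitely many terms
\begin{equation}\label{term}
z^lB_0Q_1B_1\cdots Q_JB_JF,\qquad l\geq J\geq1.
\end{equation}
Here $F\in\{F_0,u_0\}$, $Q_i\in\{Q,Q_*\}$, and $B_0$ is 1 or $K\Theta_a$. The other $B_i$ are holomorphic near 0, with values in $\Lc(L^p)$ for all $p$ (in $\Lc(L^pY',L^p)$ for $i=J$).

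After $N$ derivatives we have terms of the same form with $l\geq\max(0,J-N)$, where $B_0$ may be a derivative of $K\Theta_a$. Let $\alpha=\min(\frac d2,J-1)$. We choose $p\leq2\leq q$ with $\frac d2(\frac1p-\frac1q)=\alpha$. By \eqref{product} and the properties of $K$, the term \eqref{term} and its gradient are $O(|z|^{l+\alpha-J})$ in $L^q(\R^d,L^2(\omega))\subset L^{2,-s}$. The exponent $l+\alpha-J$ is at least $\frac d2-N$ if $\alpha=\frac d2$, and at least $-1$ otherwise. This concludes the proof.
\end{proof}

\section{Contribution of intermediate and high frequencies}\label{sec-high}

We prove Theorem \ref{th-high}. By complex conjugation we may assume that $\tau\geq\tau_0$. We set
\[
h=\tau^{-1},\qquad\kappa=\mu+\tau^{-2},\qquad D=-i\nabla_x.
\]
Then $h,\kappa\lesssim1$ and $|z|\simeq\tau$. Let $\theta\in C_0^\infty(\R^d,[0,1])$ be even, equal to 1 near 0 and supported in $\{|\xi|\leq\frac12\}$. We denote by $\Vc$ the space $H^1(\Om)$ with the norm
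\[
\nr w_\Vc^2=\kappa\big(\nr{\nabla w}^2+\tau^2\nr w^2\big)+\tau^2\nr w_b^2+\tau^2\nr{\theta(hD)w}^2.
\]
The last term corresponds to the rays which move slowly in $x$. They are uniformly damped, so this term does not need the small factor $\kappa$.

\subsection{Estimate of the resolvent}

As in \cite{BH}, we use an estimate on the section for each longitudinal frequency. Since $a$ depends on $x$, we only do this for an auxiliary problem.

\begin{lemma}\label{lem-section}
Let $\sigma\in\R$ and $k=\max(1,\sigma)^{1/2}$. The operator
\[
T_\sigma=-\tilde\Delta_\omega-\sigma+ik\Theta_b:H^1(\omega)\to H^1(\omega)'
\]
is invertible. If $T_\sigma w=f\in L^2(\omega)$ then $k\nr w+k\nr w_b\lesssim\nr f$, uniformly in $\sigma$.
\end{lemma}

\begin{proof}
The operator $T_\sigma$ is Fredholm of index 0, and the imaginary part of $\pp{T_\sigma w,\bar w}$ gives $k\nr w_b^2\leq\nr f\nr w$. If $f=0$, then $bw=0$ on $\partial\omega$ and $-\tilde\Delta_\omega w=\sigma w$. For $\sigma>0$, \eqref{S} gives $w=0$. For $\sigma\leq0$, $w$ is constant, hence zero. So $T_\sigma$ is invertible.

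The bound $k\nr w\lesssim\nr f$ is \eqref{S} for $\sigma\geq1$. It follows from coercivity for $\sigma\leq-1$ and from continuity for $|\sigma|\leq1$. It implies the bound on $k\nr w_b$.
\end{proof}

\begin{proposition}\label{prop-V}
We have $\nr{R(z)}_{\Lc(\Vc',\Vc)}\lesssim\tau$. Moreover, if $w\in H^1$ and $P(z)w\in L^2$, then
\begin{equation}\label{obs}
\nr w\lesssim\nr{P(z)w}+\mu\tau\nr w+\tau\nr w_b.
\end{equation}
\end{proposition}

\begin{proof}
\stepp Let $k(\xi)=\max(1,\tau^2-|\xi|^2)^{1/2}$. We have $1\leq k\lesssim\tau$ everywhere, and $k\gtrsim\tau$ for $|\xi|\leq\tau/2$. Let $g\in L^2(\Om)$. Applying Lemma \ref{lem-section} with $\sigma=\tau^2-|\xi|^2$ after a Fourier transform in $x$, we solve
\[
(-\tilde\Delta-\tau^2)\psi+i\Theta_bk(D)\psi=k(D)g,\qquad\nr\psi+\nr\psi_b\lesssim\nr g.
\]
The real part of the equation, for each $\xi$, gives $\nr{\nabla\psi}^2\leq\tau^2\nr\psi^2+\nr{k(D)g}\nr\psi$. Hence $\nr\psi_\Vc\lesssim\tau\nr g$. For $w\in H^1$ and $F=P(z)w$ we have
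\[
\pp{g,k(D)w}=\pp{F,\psi}-(z^2+\tau^2)\pp{w,\psi}-z\pp{\Theta_aw,\psi}+i\pp{\Theta_bk(D)\psi,w}.
\]
Since $|z^2+\tau^2|\lesssim\mu\tau$, the supremum over $\nr g=1$ gives \eqref{obs}. It also gives
\begin{equation}\label{obs2}
\nr w+\tau\nr{\theta(hD)w}\lesssim\tau\nr F_{\Vc'}+\mu\tau\nr w+\tau\nr w_b.
\end{equation}

\stepp Let $X=\tau\nr F_{\Vc'}$. By \eqref{energy},
\[
\mu\big(\nr{\nabla w}^2+\tau^2\nr w^2\big)+\tau^2\nr w_b^2\lesssim X\nr w_\Vc.
\]
Since $\mu\leq1$, \eqref{obs2} then gives $\nr w^2+\tau^2\nr{\theta(hD)w}^2\lesssim X^2+X\nr w_\Vc$. The real part of $\pp{F,\bar w}$ gives $\tau^{-2}\nr{\nabla w}^2\lesssim\nr w^2+X\nr w_\Vc$. Altogether $\nr w_\Vc^2\lesssim X^2+X\nr w_\Vc$, so $\nr w_\Vc\lesssim X$.
\end{proof}

Since $\nr w_{H^1}\lesssim\tau\nr w_\Vc$, this proves Theorem \ref{th-high}(i). For tubes with star-shaped section, a polynomial bound of this kind is proved by multipliers in \cite{Wang}.

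\subsection{Estimates for the derivatives of the resolvent}

We adapt the multiple commutator method of \cite{JMP}; see \cite{BR} for a dissipative version. As in \cite{Roy}, the boundary terms inserted between the resolvents are controlled by the dissipation. The new difficulty is that the conjugate operator does not commute with $a$. The commutator has size $h|x|$. It only matters for $|x|\lesssim r+\kappa^{-1}$, and we have
\begin{equation}\label{key}
\frac h\kappa=\frac1{\mu\tau+\tau^{-1}}\leq\mu^{-1/2}\leq r.
\end{equation}

Let $p$ be a product of powers of weights $\pp{x/\ell}$ with $\ell\geq1$. We denote by $\Psi(p)$ the set of semiclassical pseudo-differential operators in $x$ whose symbols are $O(p(x))$ with all their derivatives. We recall from \cite[Chapter 4]{Zw} that
\[
\Psi(p)\Psi(p')\subset\Psi(pp'),\qquad[\Psi(p),\Psi(p')]\subset h\Psi(pp'),
\]
and that $\Psi(1)$ is bounded on $L^2$. The constants are uniform in $\ell\geq1$.

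An operator $B\in\Psi(1)$ is uniformly bounded on $\Vc$. Indeed, it commutes with $\nabla_y$, with $b$ and with the trace. The commutators $[\nabla_x,B]$ and $\tau[\theta(hD),B]$ are bounded on $L^2$, and $\nr w\leq\nr w_\Vc$. By transposition, $B$ is also uniformly bounded on $\Vc'$.

\begin{proof}[Proof of Theorem \ref{th-high}(ii)]
\stepp Let $L=r+\kappa^{-1}$ and $\Lambda=\pp{\e x/L}$ with $\e\in]0,1]$. We have $|\nabla\Lambda|\leq\e\kappa\Lambda$. So for $0\leq s\leq N$
\begin{align*}
|\pp{(\Lambda^sP\Lambda^{-s}-P)w,\psi}|&\lesssim\e\kappa\big(\nr{\nabla w}\nr\psi+\nr w\nr{\nabla\psi}+\nr w\nr\psi\big)\\
&\lesssim\e\tau^{-1}\nr w_\Vc\nr\psi_\Vc.
\end{align*}
We fix $\e$ small. By Proposition \ref{prop-V}, $\Lambda^sP\Lambda^{-s}$ is invertible. Since $P$ is injective on $H^1$, its inverse is $\Lambda^sR\Lambda^{-s}$. Thus
\begin{equation}\label{weighted}
\nr{\Lambda^sR(z)\Lambda^{-s}}_{\Lc(\Vc',\Vc)}\lesssim\tau,\qquad0\leq s\leq N.
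\end{equation}
Since $N$ is arbitrary, $R(z)$ maps $\bigcap_s\pp x^{-s}(H^1)'$ to $\bigcap_s\pp x^{-s}H^1$. The computations below take place on these spaces.

\stepp We set
\[
g(\xi)=(1-\theta(\xi)^2)\frac\xi{|\xi|^2},\qquad A=\sum_{j=1}^dx_jg_j(hD)\in\Psi(\pp x),\qquad\dd=\partial_z-\ad_A.
\]
Here $\ad_AB=[A,B]$, and the parameters $\tau$ and $h$ are frozen when we differentiate in $z$. We claim that, for $1\leq j\leq s\leq N$,
\begin{equation}\label{dP}
\nr{\Lambda^{s-j}(\dd^jP)\Lambda^{-s}}_{\Lc(\Vc,\Vc')}\lesssim\tau^{-1}r^j.
\end{equation}

We have $[A,-\tilde\Delta]=2i\tau(1-\theta(hD)^2)$, so
\[
\dd(-\tilde\Delta+z^2)=2(z-i\tau)+2i\tau\theta(hD)^2.
\]
Since $[A,q(hD)]=ih(g\cdot\nabla q)(hD)$, we get $\dd^j(-\tilde\Delta+z^2)\in\Psi(1)$ for $j\geq2$. By \eqref{key}, an operator of size $O(1)$ on $L^2$ has size $O(\kappa^{-1}\tau^{-2})=O(r/\tau)$ in $\Lc(\Vc,\Vc')$. This deals with these terms and with $z-i\tau=\mu$. For the remaining term we write
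\[
\tau\Lambda^{s-1}\theta(hD)^2\Lambda^{-s}\in\tau\,\theta(hD)\Lambda^{-1}\theta(hD)+\Psi(1).
\]
The first operator on the right is $O(\tau^{-1})$ in $\Lc(\Vc,\Vc')$, by definition of $\Vc$.

For the boundary term we have
\[
\dd^j(z\Theta_a)=z(-\ad_A)^j\Theta_a+j(-\ad_A)^{j-1}\Theta_a.
\]
The form $\ad_A^j\Theta_a$ is obtained from $\Theta_a$ by replacing $c(\cdot,y)$ with $\ad_A^jc(\cdot,y)$. By \eqref{hyp-a}, this operator belongs to $h^j\Psi(\pp x^j)$ uniformly in $y$. By \eqref{key} we have $h\pp x\lesssim hL\Lambda\lesssim r\Lambda$. Therefore
\[
|\pp{\Lambda^{s-j}\dd^j(z\Theta_a)\Lambda^{-s}w,\psi}|\lesssim\tau r^j\nr w_b\nr\psi_b\leq\tau^{-1}r^j\nr w_\Vc\nr\psi_\Vc.
\]
This proves \eqref{dP}.

\stepp Since $\dd$ is a derivation, $\dd^jR$ is a linear combination of products
\[
R(\dd^{j_1}P)R\cdots(\dd^{j_l}P)R,\qquad j_i\geq1,\quad j_1+\dots+j_l=j.
\]
By \eqref{weighted} and \eqref{dP}, we obtain for $j\leq N$
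\[
\nr{\Lambda^{N-j}(\dd^jR)\Lambda^{-N}}_{\Lc(\Vc',\Vc)}\lesssim\tau r^j.
\]
Now $\partial_z=\dd+\ad_A$, and these two derivations commute. So $\chi_rR^{(N)}\chi_r$ is a linear combination of the operators
\[
\big(\chi_rA^p\Lambda^{j-N}\big)\big(\Lambda^{N-j}(\dd^jR)\Lambda^{-N}\big)\big(\Lambda^NA^q\chi_r\big),\qquad p+j+q=N.
\]
We have $\Lambda\leq\pp{x/r}$, $\pp x\leq r\pp{x/r}$ and $\chi_r\in\Psi(\pp{x/r}^{-2N})$. The outer factors therefore belong to $r^p\Psi(1)$ and $r^q\Psi(1)$, and
\[
\nr{\chi_rR^{(N)}(z)\chi_r}_{\Lc(\Vc',\Vc)}\lesssim\tau r^N.
\]
It remains to observe that $\nr{\nabla w}+\tau\nr w\lesssim\mu^{-1/2}\nr w_\Vc$ and
\[
\nr{f+\Theta_ag}_{\Vc'}\lesssim\mu^{-1/2}\tau^{-1}(\nr f+\nr g_{H^1}),
\]
for $w$, $f$ and $g$ as in the statement.
\end{proof}

\section{Optimality of the results}\label{sec-opt}

\subsection{The rate of decay}

\begin{proof}[Proof of Theorem \ref{th-opt}(i)]
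\stepp Let $\Gamma_t$ be the kernel of $e^{t\Delta}$. For $x\neq0$ we set
\[
J(t,x)=\int_0^t\nabla\Gamma_{t-s}(x)\,\partial_s\Gamma_s(x)\,ds.
\]
Its Laplace transform is $z\hat\Gamma\nabla\hat\Gamma$, which does not vanish for $z>0$. By parabolic homogeneity, $J(1,\cdot)$ is not identically zero. We choose a real $\psi\in C_0^\infty(\R^d\setminus\{0\})$ with $|\psi|\leq1$ and $J_0:=\int\psi J(1,\cdot)\neq0$.

For $|\sigma|\leq\frac12$ we have
\[
Q_{1+\sigma\psi}=Q_1-\sigma zQ_1\psi Q_1+\sigma^2z^2Q_1\psi Q_1\psi Q_{1+\sigma\psi},
\]
where $Q_1=(-\Delta+z)^{-1}$. By \eqref{product} and \eqref{inv} we deduce that, in $\Lc(L^1,L^\infty)$,
\[
\nabla S_{1+\sigma\psi}(1)=\nabla e^\Delta+\sigma B+O(\sigma^2).
\]
For $x,x'$ near 0, the kernel of $B$ is
\[
-\int_0^1\int_{\R^d}\nabla\Gamma_{1-s}(x-x'')\,\psi(x'')\,\partial_s\Gamma_s(x''-x')\,dx''\,ds.
\]
It is continuous and equal to $J_0$ at $(0,0)$.

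Let $f\in C_0^\infty(\R^d)$ be non-negative, with integral 1 and support in the unit ball. Let $q_L=\e L^{-\rho}\psi(\cdot/L)$. By scaling we have, uniformly for $|x|\leq1$ as $L\to\infty$,
\[
L^{d+1}\nabla S_{1+q_L}(L^2)f(x)=O(L^{-1})+\e L^{-\rho}\big(J_0+o(1)+O(\e)\big).
\]
We fix $\e\in]0,\frac12]$ such that the term $O(\e)$ is at most $|J_0|/2$. By \eqref{heat2} and \eqref{ex}, adding to $1+q_L$ a fixed compactly supported function with values in $[-\frac12,\frac12]$ only changes the term $O(L^{-1})$. This term is negligible since $\rho<1$.

\stepp If $m^{(i)}\to m$ pointwise, with uniform positive bounds, then $Q_{m^{(i)}}(z)\to Q_m(z)$ strongly in $\Lc(L^2,H^1)$ by the resolvent identity. By \eqref{inv} and dominated convergence, $\nabla S_{m^{(i)}}(t)f\to\nabla S_m(t)f$ in $L^2$ for each $t>0$.

We now choose $L_1,L_2,\ldots\to\infty$ by induction, so that the $q_{L_j}$ have disjoint supports and $m_j=1+q_{L_1}+\dots+q_{L_j}$ satisfies
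\[
\nr{\nabla S_{m_j}(L_i^2)f}_{L^2(|x|\leq1)}>c_0L_i^{-d-1-\rho}\qquad\text{for all }i\leq j,
\]
with a fixed $c_0>0$. If $L_j$ is large enough, the case $i=j$ follows from the first step. The cases $i<j$ follow from the continuity just proved, since $q_L\to0$ pointwise.

By the same continuity, these inequalities hold in non-strict form for $m=\lim m_j$. This function is bounded with all its derivatives, $m\geq\frac12$ and $|m-1|\lesssim\pp x^{-\rho}$. So \eqref{H} holds by \eqref{ex}. We take $a=m(x)b(y)|\omega|/\int_{\partial\omega}b$ and $U_0=(0,f)$, and we conclude with Theorem \ref{th-heat}.
\end{proof}

\begin{remark}\label{rem-weights}
Assume that $\omega$ is smooth and $a$ is a positive constant, and let $\rho=1$.

Let $\frac d2+1<\delta<\frac d2+2$, $t=L^2$ and $U_0=(\psi(x/L),0)$, where $\psi\in C_0^\infty(\R^d)$ satisfies $(\nabla e^{\Delta/m}\psi)(0)\neq0$. For large $L$ we have $|\nabla v(t)|\simeq L^{-1}$ on $\Om_1$, while
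\[
t^{-\frac d2-1}\nr{U_0}_{\EE^\delta}\simeq L^{\delta-\frac d2-3}=o(L^{-1}).
\]
By Theorem \ref{th-heat}, the last term of \eqref{dec-x} cannot be omitted. For $\delta>\frac d2+2$ it can be omitted: apply \eqref{dec-x} with $\delta-1$, and then \eqref{hardy}.

Now let $U_0=(0,f)$ with $f$ as in the proof above. Then $|\nabla v(t,x)|\gtrsim t^{-\frac d2-1}|x|$ for $2\leq|x|\leq\sqrt t$. By \eqref{sharp1} with $r=\sqrt t$ and Proposition \ref{prop-flat}, we get for large $t$
\[
\nr{\pp x^{-\frac d2-1}\nabla_xu(t)}\gtrsim t^{-\frac d2-1}\sqrt{\ln t}.
\]
So \eqref{dec-x} fails for $\delta=\frac d2+1$. For the same data, Theorem \ref{th-heat} gives $\nr{\partial_tu(t)}_{L^2(\Om_1)}\simeq t^{-\frac d2-1}$, so the rate in \eqref{dec-t} is sharp.
\end{remark}

\subsection{The geometric assumption}

\begin{proof}[Proof of Theorem \ref{th-opt}(ii)]
If \eqref{S} fails, there are $k_j>0$ and solutions $w_j$ with $k_j\nr{w_j}=1$ and right-hand sides $f_j\to0$. Then $k_j^2\nr{w_j}_b^2\leq\nr{f_j}\to0$. Let $\chi\in C_0^\infty(\R^d)$ be non-negative, non-zero and supported in the unit ball. After extracting a subsequence, there are two cases.

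\stepp Assume that $k_j\to k<\infty$. Then $k_jw_j$ is bounded in $H^1(\omega)$. A weak limit $w$ is a normalized Neumann eigenfunction for the eigenvalue $k^2$, with $bw=0$ on $\partial\omega$. Since $b\neq0$, we have $k>0$. For $U_0=(0,\chi\otimes w)$ we get $\partial_tu=(\cos(t\sqrt{k^2-\Delta_x})\chi)\otimes w$. By stationary phase,
\[
\pp{\partial_tu(t),\chi\otimes\bar w}=c_1t^{-\frac d2}\cos\big(kt+\tfrac{d\pi}4\big)+o(t^{-\frac d2}),\qquad c_1>0.
\]
This contradicts \eqref{dec-t}.

\stepp Assume that $k_j\to\infty$, so that $\nr{w_j}\to0$. The Laplace transform of \eqref{dec-t} gives
\begin{equation}\label{cutoff}
\nr{zR(z)f}_{L^2(\Om_1)}\leq C_0\nr f
\end{equation}
for all $\Re z>0$ and all $f$ supported in $\Om_1$. We fix $\mu>0$ with $2C_0\mu<1$, and we set $z_j=\mu+ik_j$ and $\psi_j=\chi\otimes w_j$. Then $P(z_j)\psi_j=2i\mu k_j\psi_j+E_j$, where
\[
E_j=\chi\otimes f_j+(\mu^2\chi-\Delta\chi)\otimes w_j+\Theta_b(z_jc-ik_j)\psi_j.
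\]
By \eqref{energy2} we have $\nr{z_jR(z_j)E_j}\to0$. So \eqref{cutoff} gives $\nr\chi\leq2C_0\mu\nr\chi+o(1)$, which is a contradiction.
\end{proof}

\subsection{The regularity of the absorption index}

A wave of frequency $\tau$ which travels along the guide is only absorbed after a distance of order $\tau^2$. We reflect a part of it with a rapidly oscillating perturbation of $a$ of size $\tau^{-\ell}$.

\begin{proof}[Proof of Theorem \ref{th-opt}(iii)]
\stepp Here $b=1$, so \eqref{S} holds. Let $X_0$ be the space of real functions on $\partial\Om$ which have bounded support and are bounded with all their $x$-derivatives. Let $X$ be its completion for the norm $\max_{|\beta|\leq\ell}\nr{\partial_x^\beta\alpha}_{L^\infty}$. Assume by contradiction that, whenever $\nr\alpha_X\leq\frac12$, the index $1+\alpha$ satisfies \eqref{dec-gamma} with some constant.

For a given $C$, the set of $\alpha$ in this ball for which \eqref{dec-gamma} holds is closed. Indeed, if $\alpha_j\to\alpha$ then the resolvents converge, so $\partial_tu_j\to\partial_tu$ weakly-$*$ in $L^\infty(\R_+,L^2)$. By the Baire theorem, \eqref{dec-gamma} holds with a single constant on a neighborhood of some $\alpha_0\in X_0$, with $\nr{\alpha_0}_X<\frac12$. Let $a=1+\alpha_0$. It satisfies \eqref{hyp-a}, and also \eqref{cutoff} since $\gamma>1$.

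We fix $\sigma\in]1,2[$ with $\sigma(\gamma-1)>\ell$. We set $r=\tau^\sigma$ and $\mu=M\tau^{-2}$, where $M$ is a constant chosen below and $\tau\to+\infty$. Let $\eta=\eta_0(\cdot/r)$, where $\eta_0\in C^\infty(\R^d,[0,1])$ is equal to 0 for $|x|\leq2$ and to 1 for $|x|\geq3$.

\stepp Let $\phi$ be a Dirichlet eigenfunction on $\omega$, with eigenvalue $\lambda$. With $\chi$ as in the previous proof, we set
\[
f=(e^{i\tau x_1}\chi)\otimes\phi,\qquad w=R(z)f,\qquad w_D=(-\Delta_x+\lambda+z^2)^{-1}f.
\]
The symbol $|\xi|^2+\lambda+z^2$ is $O(\mu\tau)$ within distance $\mu$ of the sphere $|\xi|^2=\tau^2-\lambda-\mu^2$. The Fourier transform of $e^{i\tau x_1}\chi$ is bounded below in modulus on a part of this shell of measure at least $C^{-1}\mu$. Hence $\nr{w_D}^2\gtrsim(\mu\tau^2)^{-1}=M^{-1}$.

We have $P(z)(w_D-w)=\Theta_1\partial_\nu w_D$ and $\nr{\partial_\nu w_D}_b\lesssim\nr{w_D}$. So \eqref{energy2} gives $M\nr{w-w_D}^2\lesssim\nr{w_D}^2$. We fix $M$ such that $\nr{w-w_D}\leq\frac14\nr{w_D}$.

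By Agmon's estimate \cite[Appendix A]{Ag}, for $s>\frac12$ the operator $\pp x^{-s}(-\Delta_x-\zeta)^{-1}\pp x^{-s}$ is $O(|\zeta|^{-1/2})$ on $L^2(\R^d)$ for non-real $\zeta$ with $|\zeta|\geq1$. Taking $s<1/\sigma$, we get $\nr{(1-\eta)w_D}\lesssim r^s/\tau\to0$. Thus for large $\tau$
\[
\nr{\eta w}\gtrsim\nr w\gtrsim1.
\]

\stepp Let $g=zw|_{\partial\Om}$. We have $\nr{\nabla w}^2\leq\tau^2\nr w^2+\nr f\nr w$, so
\[
\nr{P(z)(\eta w)}=\nr{[\Delta_x,\eta]w}\lesssim\tau r^{-1}\nr w=o(\nr w).
\]
Since $\mu\tau\to0$, \eqref{obs} applied to $\eta w$ gives $\nr{\eta g}_b\gtrsim1$. On the other hand, \eqref{energy} and \eqref{cutoff} show that $\nr{zR(z)\tilde f}_b\lesssim\nr{\tilde f}$ for $\tilde f$ supported in $\Om_1$. So $\nr g_b\lesssim1$. Since $P(z)\nabla_xw=\nabla_xf-\Theta_1(g\nabla_xa)$, the same bound and \eqref{energy2} give $\nr{\nabla_xg}_b\lesssim\tau$.

The function $q=\eta^2g^2$ thus satisfies $\nr q_{L^1}\gtrsim1$ and $\nr{\nabla_xq}_{L^1}\lesssim\tau$ on $\partial\Om$. We take the sign of its real or imaginary part, truncate it to a large ball, and mollify it in $x$ at a scale which is a small multiple of $\tau^{-1}$. This gives $\psi\in X_0$ with $|\partial_x^\beta\psi|\lesssim\tau^{|\beta|}$ and $|\int\psi q|\gtrsim1$. We set $\alpha=\e\tau^{-\ell}\eta^2\psi$. Then $\nr\alpha_X\lesssim\e$, so for small $\e$ the index $a+\alpha$ satisfies \eqref{dec-gamma} uniformly in $\tau$.

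\stepp Let $\tilde R$ be the resolvent for $a+\alpha$ and let $\tilde g=z\tilde R(z)f|_{\partial\Om}$. By the resolvent identity and \eqref{energy2},
\[
z\pp{(R-\tilde R)(z)f,f}=\int_{\partial\Om}\alpha g\tilde g,\qquad\nr{\tilde g-g}_b\lesssim\nr{\alpha g}_b\lesssim\e.
\]
For a fixed small $\e$, the modulus of this integral is therefore at least $C^{-1}\tau^{-\ell}$. But $\alpha$ vanishes for $|x|\leq2r$, so the two solutions with data $(0,f)$ coincide for $t\leq r$. By \eqref{dec-gamma},
\[
\tau^{-\ell}\lesssim|z\pp{(R-\tilde R)(z)f,f}|\lesssim\int_r^\infty t^{-\gamma}\,dt\lesssim\tau^{-\sigma(\gamma-1)}.
\]
This is impossible for large $\tau$.
\end{proof}

\end{document}
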